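\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}

\title[The Cartan-Hadamard Theorem by Cutting Corners]{A Short Proof of the Cartan-Hadamard Theorem for Local Geodesic Bicombings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Cartan-Hadamard Theorem turns local convexity of a metric into global convexity. S. Alexander and R. Bishop proved it for locally convex metric spaces, and B. Miesch extended it to spaces with a convex local geodesic bicombing.

We give a short, self-contained proof of Miesch's theorem which uses neither an exponential map nor covering spaces. A homotopy is straightened by repeatedly replacing short arcs with geodesics. The process converges because it is dominated by the same process applied to a single real function.
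\end{abstract}

\maketitle


\section{Introduction}\label{sec:introduction}

A \emph{geodesic} in a metric space $(X,d)$ is a map $c \colon [0,1] \to X$ such that $d(c(s),c(t)) = |s-t|\, d(c(0),c(1))$ for all $s,t$. A \emph{geodesic bicombing} $\sigma$ assigns to every pair $(x,y)$ a geodesic $\sigma_{xy}$ from $x$ to $y$, in such a way that
\begin{equation}\label{eq:subsegments}
\sigma_{\sigma_{xy}(a)\sigma_{xy}(b)}(t) = \sigma_{xy}((1-t)a+tb)
\end{equation}
for $0 \leq a \leq b \leq 1$ and $t \in [0,1]$. It is \emph{convex} if all functions $t \mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ are convex, and \emph{reversible} if $\sigma_{yx}(t) = \sigma_{xy}(1-t)$ always holds. D. Descombes and U. Lang \cite{Des} studied convex geodesic bicombings as a form of non-positive curvature which does not force geodesics to be unique. A \emph{local} geodesic bicombing is given only on a small ball around each point; see Definition~\ref{def:local bicombing}. Our purpose is to give a simpler proof of the following result of B. Miesch \cite[Theorem~1.1]{Mie}.

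\begin{Thm}\label{thm:main}
Suppose that $\sigma$ is a convex local geodesic bicombing on a complete, simply-connected metric space $(X,d)$, and let $\bar{d}$ be the induced length metric. Then there is exactly one convex geodesic bicombing $\tilde{\sigma}$ on $(X,\bar{d})$ consistent with $\sigma$. In particular, $X$ is contractible. If $\sigma$ is reversible, then so is $\tilde{\sigma}$.
\end{Thm}

This contains the theorem of S. Alexander and R. Bishop \cite{Ale} on locally convex spaces, and it underlies the local-to-global results for injective metric spaces in \cite{Mie}.

The proof in \cite{Mie} follows \cite{Ale} and \cite[Chapter~II.4]{Bri}. It first shows that the endpoints of a local geodesic can be perturbed, by an induction on length with an infinite iteration inside each step. It then shows that the local geodesics issuing from a point form a complete, contractible space, and applies a covering criterion to the endpoint map. Two further arguments give minimality and convexity. The treatment of CAT(0) spaces in \cite{AKP} also passes through the space of local geodesics.

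We need no perturbation lemma, no space of local geodesics and no covering theory. Instead, we take a homotopy and keep replacing short arcs of its curves with the geodesics of $\sigma$. This is a variant of G. D. Birkhoff's curve shortening \cite{Bir}. Related processes were used for local-to-global theorems by B. Bowditch \cite{Bow} and by D. Burago and S. Ivanov \cite[Section~3]{Bur}, in locally compact spaces with locally unique geodesics. In our setting the difficulty is convergence. The space need not be locally compact, the balls on which $\sigma$ is given have no uniform size, and a replacement may move a curve without shortening it.

The new ingredient, Lemma~\ref{lem:key}, deals with all three points. If a real function $\phi$ bends at least as much as a curve $c$, then cutting a corner of $c$ moves it no further than the same cut lowers $\phi$, and the new function again bends at least as much as the new curve. Convergence in $X$ is thus reduced to monotone convergence in $\mathbb{R}$. Straightening a square then gives one inequality, from which uniqueness, minimality and convexity all follow.

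Several ideas are borrowed. Bounding each step of an iteration by the drop of a real quantity is the mechanism of J. Caristi's fixed point theorem \cite{Car}. Visiting each of countably many small sets infinitely often is the scheme of H. Poincar\'e's balayage \cite{Poi}. Lemma~\ref{lem:key} is akin to the fact that inscribing a polygon does not increase total curvature \cite{Mil}. The summation over nearby local geodesics in Proposition~\ref{prop:inequality} is as in \cite{Ale,Mie}. No result of these papers is assumed.

Section~\ref{sec:local bicombings} contains the definitions and the key lemma. In Section~\ref{sec:straightening}, we straighten homotopies and deduce Theorem~\ref{thm:main}.


\section{Local Geodesic Bicombings and Control Functions}\label{sec:local bicombings}

We write $U(x,r)$ for the open ball with center $x$ and radius $r$. A \emph{curve} is a continuous map $c \colon [0,1] \to X$, and $L(c)$ is its length. Its \emph{subarcs} are the curves $t \mapsto c((1-t)a+tb)$ with $0 \leq a \leq b \leq 1$. The \emph{induced length metric} $\bar{d}(x,y)$ is the infimum of the lengths of curves from $x$ to $y$. An \emph{interval} is always a set $[a,b]$ with $0 \leq a < b \leq 1$.

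\begin{Def}[\cite{Mie}]\label{def:local bicombing}
A \emph{convex local geodesic bicombing} $\sigma$ on $X$ consists of a ball $U(x,r_x)$, $r_x>0$, around each $x \in X$, which we call a \emph{chart}, and of a geodesic $\sigma_{yz}$ from $y$ to $z$ for each pair $(y,z)$ of points sharing a chart, such that
\begin{enumerate}[(i)]
\item $\sigma_{yz}$ stays in every chart which contains $y$ and $z$,
\item the geodesics $\sigma_{yz}$ satisfy \eqref{eq:subsegments}, and
\item $t \mapsto d(\sigma_{yz}(t),\sigma_{y'z'}(t))$ is convex whenever $y,z,y',z'$ lie in one chart.
\end{enumerate}
It is \emph{reversible} if $\sigma_{zy}(t) = \sigma_{yz}(1-t)$ for all such pairs. A geodesic bicombing $\tilde{\sigma}$ is \emph{consistent with $\sigma$} if $\tilde{\sigma}_{yz} = \sigma_{yz}$ for all such pairs.
\end{Def}

From now on, $X$ carries a fixed convex local geodesic bicombing $\sigma$. For $y,z,y',z'$ in one chart, (iii) gives
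\begin{equation}\label{eq:conical}
d(\sigma_{yz}(t),\sigma_{y'z'}(t)) \leq (1-t)\,d(y,y') + t\,d(z,z').
\end{equation}
As charts are open, $\sigma_{yz}(t)$ is therefore continuous in $(y,z,t)$. Moreover, $d \leq \bar{d}$ with equality on each chart, so $d$ and $\bar{d}$ define the same topology.

We use two operations on a curve $c$. If $c$ maps the interval $I=[a,b]$ into a chart, we define the curve $c^I$ by
$$c^I((1-t)a+tb) := \sigma_{c(a)c(b)}(t) \quad \text{for } t \in [0,1], \qquad c^I := c \quad \text{outside } I.$$
For $t \in (0,1)$ and small $h>0$, we put
$$M_h c(t) := \sigma_{c(t-h)c(t+h)}(\tfrac{1}{2}).$$
The same notation applies to functions $u \colon [0,1] \to \mathbb{R}$. Thus $u^I$ is obtained by replacing the graph of $u$ over $I$ with its chord, and $M_h u(t) = \frac{1}{2}(u(t-h)+u(t+h))$.

A relation involving $M_h$ is said to hold \emph{at $t$} if it holds there for all sufficiently small $h>0$. No uniformity in $t$ or in the curves is required. For example, if $c,e$ are curves and $c(t),e(t)$ share a chart, then \eqref{eq:conical} shows that
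\begin{equation}\label{eq:midpoints}
d(M_h c, M_h e) \leq M_h\, d(c,e) \quad \text{at } t,
\end{equation}
where $d(c,e)$ denotes the function $t \mapsto d(c(t),e(t))$.

We call $c$ \emph{linear on $I$} if $c^I$ is defined and equal to $c$. By \eqref{eq:subsegments}, it is then linear on every subinterval of $I$, so $M_h c = c$ at interior points of $I$. A \emph{local $\sigma$-geodesic} is a curve which, for some $\delta>0$, is linear on all intervals of length at most $\delta$. Constant curves, the geodesics $\sigma_{yz}$ and subarcs of local $\sigma$-geodesics are examples.

The first lemma is the usual maximum principle.

\begin{Lem}\label{lem:maximum}
If $u \colon [0,1] \to \mathbb{R}$ is continuous and $u \leq M_h u$ at every interior point of the interval $I$, then $u \leq u^I$.
\end{Lem}

\begin{proof}
The function $v := u-u^I$ satisfies the same hypothesis and vanishes outside the interior of $I$. Suppose that its maximum is positive, and let $t$ be the smallest point where it is attained. Then $t$ is interior to $I$, and $v(t-h) < v(t)$, $v(t+h) \leq v(t)$ for small $h>0$. This contradicts $v(t) \leq M_h v(t)$.
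\end{proof}

\begin{Def}\label{def:control}
A continuous function $\phi \colon [0,1] \to \mathbb{R}$ \emph{controls} the curve $c$ if
$$d(c,M_h c) \leq \phi - M_h \phi \quad \text{at every } t \in (0,1).$$
\end{Def}

\begin{Lem}\label{lem:key}
Suppose that $\phi$ controls $c$ and that $c$ maps the interval $I$ into a chart. Then $d(c,c^I) \leq \phi - \phi^I$, and $\phi^I$ controls $c^I$.
\end{Lem}

\begin{proof}
Put $u := d(c,c^I)$. For every $t \in (0,1)$, the points $c(t)$ and $c^I(t)$ share a chart, so by \eqref{eq:midpoints} we have at $t$
\begin{equation}\label{eq:key}
d(c,M_h c^I) \leq d(c,M_h c) + d(M_h c, M_h c^I) \leq \phi + M_h(u-\phi).
\end{equation}
At interior points of $I$, the left-hand side equals $u$. Hence Lemma~\ref{lem:maximum} applies to $u-\phi$. Since $u^I=0$, it yields $u-\phi \leq -\phi^I$, which is the first claim.

Inserting this into \eqref{eq:key}, we get $d(c,M_h c^I) \leq \phi - M_h \phi^I$. If $t$ is not interior to $I$, then $c(t)=c^I(t)$ and $\phi(t)=\phi^I(t)$, so at $t$ this reads
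$$d(c^I,M_h c^I) \leq \phi^I - M_h \phi^I.$$
At interior points of $I$, both sides of the last inequality vanish.
\end{proof}

\begin{Rem}
A local $\sigma$-geodesic $c$ is controlled by $\phi=0$. By Lemma~\ref{lem:key}, it satisfies $c^I=c$ whenever $c^I$ is defined.
\end{Rem}


\section{Straightening Homotopies}\label{sec:straightening}

A \emph{homotopy} is a continuous map $H \colon [0,1]^2 \to X$, and its \emph{rows} are the curves $H(s,\cdot)$. If each row maps the interval $I$ into some chart, which may depend on the row, we define $H^I(s,\cdot) := H(s,\cdot)^I$. This is again a homotopy, by continuity of $\sigma$.

\begin{Prop}\label{prop:straightening}
Let $X$ be complete and let $H$ be a homotopy. Then there is a homotopy $G$ such that, for every $s$, the row $G(s,\cdot)$ is a local $\sigma$-geodesic from $H(s,0)$ to $H(s,1)$, and $G(s,\cdot)=H(s,\cdot)$ if $H(s,\cdot)$ is already a local $\sigma$-geodesic.
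\end{Prop}

\begin{proof}
We obtain $G$ from $H$ as a limit of operations $H \mapsto H^I$. These fix the endpoints of all rows and, by the preceding remark, every row which is a local $\sigma$-geodesic.

First, we find one function which controls all rows. By uniform continuity and Lebesgue's number lemma, there is an $n$ such that each row of $H$ maps each interval $[\frac{i-1}{n},\frac{i}{n}]$ into a chart. Applying the operation on these $n$ intervals gives a homotopy $H_0$ whose rows are $K$-Lipschitz, where $K := n \diam H([0,1]^2)$. For a row $c$ of $H_0$, comparison with a constant curve in \eqref{eq:midpoints} shows that $d(c,M_h c) \leq Kh$ at the points $\frac{i}{n} \in (0,1)$, while $d(c,M_h c)=0$ at all other points. Hence all rows of $H_0$ are controlled by
$$\phi_0(t) := -K \sum_{i=1}^{n-1} \left| t-\tfrac{i}{n} \right|.$$

Next, let $I_0,I_1,\ldots$ be a list of the intervals with rational endpoints in which each of them occurs infinitely often. Define
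$$(H_{k+1},\phi_{k+1}) :=
\begin{cases}
(H_k^{I_k},\phi_k^{I_k}) & \text{if $H_k^{I_k}$ is defined,} \\
(H_k,\phi_k) & \text{otherwise.}
\end{cases}$$
By Lemma~\ref{lem:key} and induction, $\phi_k$ controls all rows of $H_k$, and
\begin{equation}\label{eq:cauchy}
d(H_k(s,t),H_l(s,t)) \leq \phi_k(t)-\phi_l(t) \quad \text{for } k \leq l.
\end{equation}
In particular, the sequence $(\phi_k)$ is non-increasing. Inserting a chord neither changes the value at $0$ nor increases the Lipschitz constant. So the $\phi_k$ are also uniformly bounded and uniformly Lipschitz, and therefore converge uniformly. By \eqref{eq:cauchy} and completeness, the $H_k$ converge uniformly to a homotopy $G$.

Finally, we check that the rows of $G$ are local $\sigma$-geodesics. As the image of $G$ is compact, there is an $\epsilon>0$ such that each ball $U(G(s,t),2\epsilon)$ lies in a chart. Choose $\delta>0$ with $d(G(s,t),G(s,t'))<\epsilon$ for all $s$ and $|t-t'| \leq 2\delta$. Let $I=[a,b]$ have rational endpoints and length at most $2\delta$. For all large $k$ and all $s$, both $G(s,\cdot)$ and $H_k(s,\cdot)$ map $I$ into $U(G(s,a),2\epsilon)$, so $G^I$ and $H_k^I$ are defined. Since $I_k=I$ infinitely often, the rows of $H_{k+1}$ are linear on $I$ for infinitely many $k$. By continuity of $\sigma$, so are the rows of $G$. Every interval of length at most $\delta$ is contained in such an $I$, and the proof is complete.
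\end{proof}

Taking for $H$ a homotopy whose rows are all equal, we see that any two points of a complete, path-connected $X$ are joined by a local $\sigma$-geodesic. Such a curve consists of finitely many geodesics, so $\bar{d}$ is finite.

\begin{Prop}\label{prop:inequality}
Let $X$ be complete and simply-connected. Then any two local $\sigma$-geodesics $c,e$ satisfy, for all $t \in [0,1]$,
\begin{equation}\label{eq:global}
\bar{d}(c(t),e(t)) \leq (1-t)\,\bar{d}(c(0),e(0)) + t\,\bar{d}(c(1),e(1)).
\end{equation}
\end{Prop}

\begin{proof}
Let $\alpha$ and $\beta$ be curves of finite length from $c(0)$ to $e(0)$ and from $c(1)$ to $e(1)$, respectively. Since $X$ is simply-connected, there is a homotopy whose rows $g_s$ run from $\alpha(s)$ to $\beta(s)$, with $g_0=c$ and $g_1=e$. By Proposition~\ref{prop:straightening}, we may assume that all $g_s$ are local $\sigma$-geodesics.

By compactness, there are $0=s_0<\ldots<s_m=1$ such that $g_{s_{i-1}}(t)$ and $g_{s_i}(t)$ share a chart for all $i$ and $t$. By \eqref{eq:midpoints}, the functions $u_i := d(g_{s_{i-1}},g_{s_i})$ satisfy $u_i \leq M_h u_i$ at every point of $(0,1)$. Using that $\bar{d}=d$ on charts, and then Lemma~\ref{lem:maximum} with $I=[0,1]$, we get
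$$\bar{d}(c(t),e(t)) \leq \sum_{i=1}^m u_i(t) \leq \sum_{i=1}^m \big( (1-t)u_i(0)+t\,u_i(1) \big) \leq (1-t)L(\alpha)+tL(\beta).$$
Now take the infimum over $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x,y \in X$, we have seen that there is a local $\sigma$-geodesic $\tilde{\sigma}_{xy}$ from $x$ to $y$, and by \eqref{eq:global} there is only one. This uniqueness implies that $\tilde{\sigma}$ satisfies \eqref{eq:subsegments} and that $\tilde{\sigma}_{xy}=\sigma_{xy}$ whenever $x,y$ share a chart. If $\sigma$ is reversible, then $t \mapsto \tilde{\sigma}_{xy}(1-t)$ is a local $\sigma$-geodesic from $y$ to $x$, and so it equals $\tilde{\sigma}_{yx}$.

To see that $c:=\tilde{\sigma}_{xy}$ is a geodesic for $\bar{d}$, let $0 \leq a < b \leq 1$. Apply \eqref{eq:global} to the subarc $t \mapsto c(tb)$ and the constant curve $c(b)$, and then to $c$ and the constant curve $x$. This gives
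$$\bar{d}(c(a),c(b)) \leq \left(1-\tfrac{a}{b}\right) \bar{d}(x,c(b)) \leq (b-a)\,\bar{d}(x,y).$$
The corresponding bounds for the three parts of $c$ cut out by $a$ and $b$ add up to $\bar{d}(x,y)$, so the triangle inequality forces equality. Thus $\tilde{\sigma}$ is a geodesic bicombing on $(X,\bar{d})$. It is convex by \eqref{eq:global}, applied to subarcs.

Let $\tau$ be any geodesic bicombing on $(X,\bar{d})$ consistent with $\sigma$. The curve $\tau_{xy}$ maps all sufficiently short intervals into charts, and it is linear on them by \eqref{eq:subsegments} and consistency. So it is a local $\sigma$-geodesic, and $\tau_{xy}=\tilde{\sigma}_{xy}$.

Lastly, fix $x \in X$. The map $(y,t) \mapsto \tilde{\sigma}_{xy}(t)$ is continuous for $\bar{d}$, because
$$\bar{d}(\tilde{\sigma}_{xy}(t),\tilde{\sigma}_{xy'}(t')) \leq |t-t'|\,\bar{d}(x,y) + \bar{d}(y,y').$$
As $d$ and $\bar{d}$ define the same topology, it contracts $X$ to the point $x$.
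\end{proof}


\end{document}
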